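# A short proof of low-regularity well-posedness for viscous surface waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui and Li proved local well-posedness of the viscous surface wave equations in anisotropic Sobolev spaces of index $s>2$, with no compatibility condition on the initial stress. We give a short, self-contained proof. One explicit time-independent operator removes the errors in both the divergence and the tangential stress. What remains is the homogeneous Stokes problem, which the spectral theorem solves, and a single contraction. The same proof covers all $s>3/2$ and gives Lipschitz dependence on the data.

## 1. Introduction

Let $\Omega=(-b,0)\times\mathbb R^2$, with points $x=(x_1,x')$, top $\Sigma_0=\{x_1=0\}$ and bottom $\Sigma_b=\{x_1=-b\}$. Fix $\nu,g>0$. For a vector field $w$, write $(\nabla w)_{ij}=\partial_iw^j$ and $\mathbb Dw=\nabla w+(\nabla w)^T$. For a displacement $\xi$, put
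$$
\mathcal A=(I+\nabla\xi)^{-1},\quad J=\det(I+\nabla\xi),\quad \nabla_{\mathcal A}=\mathcal A\nabla,\quad \mathbb D_{\mathcal A}w=\nabla_{\mathcal A}w+(\nabla_{\mathcal A}w)^T .
$$
In Lagrangian coordinates, the viscous surface wave equations are
$$
\begin{cases}
\partial_t\xi=v,\quad \partial_tv-\nu\nabla_{\mathcal A}\cdot\mathbb D_{\mathcal A}v+\nabla_{\mathcal A}q=0,\quad \nabla_{\mathcal A}\cdot v=0&\text{in }\Omega,\\
\big(\nu\mathbb D_{\mathcal A}v-(q-g\xi^1)I\big)J\mathcal Ae_1=0&\text{on }\Sigma_0,\\
v=0&\text{on }\Sigma_b,\\
(\xi,v)|_{t=0}=(\xi_0,v_0).
\end{cases}\tag{1}
$$

Let $\Delta'=\partial_2^2+\partial_3^2$, $\Lambda=(1-\Delta')^{1/2}$ and $\sigma=s-1$. For integers $k\ge0$, define
$$
E^k=\{f:\Lambda^\sigma f\in H^k(\Omega)\},\qquad \|f\|_k^2=\sum_{j\le k}\|\nabla^j\Lambda^\sigma f\|_{L^2(\Omega)}^2 .
$$
Let $E^1_{\rm bot}$ and $E^1_{\rm top}$ be the subspaces of $E^1$ with zero trace on $\Sigma_b$ and on $\Sigma_0$, respectively. We abbreviate $C([0,T];E)$, $L^2(0,T;E)$ and $H^1(0,T;E)$ to $C_TE$, $L^2_TE$ and $H^1_TE$.

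**Theorem.** *Let $s>3/2$. There are $\varepsilon,C>0$, depending only on $s,b,\nu,g$, with the following property. Let $\nabla\xi_0\in E^1$, $\xi_0^1\in H^s(\Sigma_0)$ and $v_0\in E^1_{\rm bot}$, with $\nabla_{\mathcal A_0}\cdot v_0=0$, where $\mathcal A_0=(I+\nabla\xi_0)^{-1}$. Suppose that*
$$
\|\nabla\xi_0\|_1\le\varepsilon,\qquad 0<T\le1,\qquad T^{1/2}\|v_0\|_1\le\varepsilon. \tag{2}
$$
*Then (1) has exactly one solution on $[0,T]$ in the class*
$$
\nabla\xi\in C_TE^1,\quad \xi^1\in C_TH^s(\Sigma_0),\quad v\in C_TE^1_{\rm bot}\cap L^2_TE^2,\quad q\in L^2_TE^1 . \tag{3}
$$
*It satisfies*
$$
\begin{aligned}
\sup_{[0,T]}\big(\|\nabla\xi\|_1+\|v\|_1+\|\xi^1\|_{H^s(\Sigma_0)}\big)&+\|v\|_{L^2_TE^2}+\|\partial_tv\|_{L^2_TE^0}+\|q\|_{L^2_TE^1}\\
&\le C\big(\|\nabla\xi_0\|_1+\|v_0\|_1+\|\xi^1_0\|_{H^s(\Sigma_0)}\big).
\end{aligned}\tag{4}
$$
*If two such sets of data satisfy (2) with the same $T$, then (4) also holds for the differences of the solutions and of the data, with $CT^{-1/2}$ in place of $C$.*

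This contains Theorem 1.1 of Gui and Li [6], which assumes $s>2$ and $\|\nabla\xi_0\|_1^2\le\epsilon_0$. In their notation, take $\epsilon_0=\delta_0=\varepsilon^2/2$ and
$$
T=\min\big\{1,\ \delta_0\big(\|\xi_0^1\|_{H^s(\Sigma_0)}^2+\|v_0\|_1^2\big)^{-1}\big\}.
$$
Then (2) holds for the given data and for all nearby data, so continuous dependence follows as well. Their condition $\nabla_{J_0\mathcal A_0}\cdot v_0=0$ is the same as ours, because $J_0\neq0$.

### Previous results

The Lagrangian local theory goes back to Solonnikov [10] and, for a layer, to Beale [2]. Abels [1] and Saito [9] treated the layer in $L^p$ settings. Guo and Tice [7] and Wu [11] constructed solutions by high-order energy methods, and Ren, Xiang and Zhang [8] lowered the regularity in Eulerian coordinates. Gui [5] developed the anisotropic Lagrangian framework for the global problem. To my knowledge, [6] gives the best local result in the class (3), and its only proof.

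The difficulty is that linearizing (1) produces an inhomogeneous stress condition. General maximal regularity theorems handle such a condition through fractional time regularity of the datum; see [9, Section 2]. The proof in [6], motivated by [4], has the following parts:

- It rewrites the boundary error so that it contains only horizontal derivatives of $v$.
- It extends the data in time, solves a parabolic system on $\Sigma_0$, and solves a heat equation in $\Omega$ by a space-time Fourier transform.
- It adds a second corrector at the bottom, and proves time continuity by a separate energy argument.
- It treats the homogeneous problem with a semigroup, "good unknowns" and the Agmon–Douglis–Nirenberg estimates.
- It concludes with two nested iterations.

### What is new

The main new ingredient is Lemma 2. It lifts the divergence and the tangential stress by a formula that does not involve time. The lifting gains one derivative at each of three consecutive levels of regularity, and the lowest level controls its time derivative.

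This lemma replaces the first three parts above. We then treat gravity as a lower-order body force, so that the principal linear operator is self-adjoint, and we run one contraction for the velocity alone. The range $3/2<s\le2$, the Lipschitz bound, and a lifespan independent of $\|\xi^1_0\|_{H^s(\Sigma_0)}$ need no extra work.

Several ideas are borrowed. Correcting the divergence by a gradient and the stress by a curl is classical; see [2, 4, 6]. The negative norm below is the standard one for the time derivative of the divergence [9]. Our observation is that the stress can be treated in the same norm, using the same Poisson problem.

Apart from elementary Hilbert space and Sobolev space theory, we use two textbook results. One is the spectral theorem for the operator of a closed symmetric form. The other is Korn's inequality on a cube $Q$: one has $\|w\|_{H^1(Q)}\le C_Q\|\mathbb Dw\|_{L^2(Q)}$ if $w\in H^1(Q)$ vanishes on one face [3, §6.3]. No regularity theorem for the Stokes system is quoted.

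## 2. Notation and products

From now on $\sigma>1/2$ and $0<T\le1$. Implicit constants depend only on $s,b,\nu,g$, and never on $T$. The index $\beta$ takes the values $2,3$.

We write $(\cdot,\cdot)$ for the inner product of $E^0$. Testing against $\Lambda^{-2\sigma}\varphi$ turns it into the $L^2$ pairing with $\varphi$. Weak formulations in $E^0$ therefore yield the usual equations and natural boundary conditions.

On $E^0$ we also use the weaker norm
$$
\|f\|_{-1}=\sup\{(f,\theta):\theta\in E^1_{\rm top},\ \|\theta\|_1\le1\}.
$$
Integration by parts between $E^1_{\rm bot}$ and $E^1_{\rm top}$ produces no boundary term, so
$$
\|\partial_jw\|_{-1}\le\|w\|_0\qquad(w\in E^1_{\rm bot},\ j=1,2,3).\tag{5}
$$

The horizontal Fourier multipliers $\Lambda_n=\min(\Lambda,n)$ are bounded and symmetric. They commute with derivatives and preserve zero traces. For $k\ge0$, Plancherel's theorem gives
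$$
\|\Lambda_nf\|_{k-1}\lesssim\|f\|_k,\qquad \|f\|_{k+1}\lesssim\sup_n\|\Lambda_nf\|_k+\|\partial_1^{k+1}f\|_0 .\tag{6}
$$
For $k=0$ the first inequality follows by duality. In the second, finiteness of the right side implies $f\in E^{k+1}$.

Apply the inequality $\mu|\varphi(x_1)|^2\lesssim\int_{-b}^0(\mu^2|\varphi|^2+|\varphi'|^2)$, valid for $\mu\ge1$, at each horizontal frequency $\zeta$, with $\mu=\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. This gives the trace estimate
$$
\sup_{x_1}\|f(x_1,\cdot)\|_{H^{\sigma+1/2}(\mathbb R^2)}\lesssim\|f\|_1 .\tag{7}
$$
Since $\sigma+1/2>1$, functions in $E^1$ are bounded and continuous on $\overline\Omega$.

**Lemma 1.** *Let $B\in E^1$. Then*
$$
\|Bf\|_k\lesssim\|B\|_1\|f\|_k\quad(k=0,1),\qquad \|Bf\|_{-1}\lesssim\|B\|_0\|f\|_0, \tag{8}
$$
*and, for $w\in E^1_{\rm bot}\cap E^k$,*
$$
\|B\,\partial_jw\|_{k-1}\lesssim\|B\|_1\|w\|_k\qquad(k=0,1,2).\tag{9}
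$$

*Proof.* Suppose $\alpha_1,\alpha_2\ge\gamma\ge0$ and $\kappa=\alpha_1+\alpha_2-\gamma>1$. Distinguishing which frequency is larger, we have
$$
\langle\zeta+\zeta'\rangle^\gamma\lesssim\langle\zeta\rangle^{\alpha_1}\langle\zeta'\rangle^{\alpha_2}\big(\langle\zeta\rangle^{-\kappa}+\langle\zeta'\rangle^{-\kappa}\big).
$$
As $\langle\cdot\rangle^{-\kappa}\in L^2(\mathbb R^2)$, the Cauchy–Schwarz and Young inequalities show that multiplication is bounded $H^{\alpha_1}\times H^{\alpha_2}\to H^\gamma$ on $\mathbb R^2$. We use the two cases
$$
H^{\sigma+1/2}\times H^\sigma\to H^\sigma,\qquad H^\sigma\times H^\sigma\to H^{\sigma-1/2}.
$$
The first case and (7) give (8) for $k=0$. The Leibniz rule then gives $k=1$. The second case and (7) give
$$
|(Bf,\theta)|\le\int_{-b}^0\|Bf\|_{H^{\sigma-1/2}}\|\theta\|_{H^{\sigma+1/2}}\,dx_1\lesssim\|B\|_0\|f\|_0\|\theta\|_1,
$$
which completes (8).

For $k=1,2$, estimate (9) is contained in (8). For $k=0$, write $B\partial_jw=\partial_j(Bw)-w\,\partial_jB$ and use (5) and (8). ∎

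Velocities and coefficients will lie, respectively, in the Banach spaces
$$
\begin{aligned}
X_T&=C_TE^1_{\rm bot}\cap L^2_TE^2\cap H^1_TE^0,& \|v\|_{X_T}&=\|v\|_{C_TE^1}+\|v\|_{L^2_TE^2}+\|\partial_tv\|_{L^2_TE^0},\\
Y_T&=C_TE^1\cap H^1_TE^0,& \|B\|_{Y_T}&=\|B\|_{C_TE^1}+\|\partial_tB\|_{L^2_TE^0}.
\end{aligned}
$$
By (8), $Y_T$ is an algebra: $\|BB'\|_{Y_T}\lesssim\|B\|_{Y_T}\|B'\|_{Y_T}$.

## 3. A time-independent lifting

**Lemma 2.** *There is a linear map $\mathcal R$ that sends triples $(d,h^2,h^3)$ of functions in $E^0$ to vector fields $W\in E^1_{\rm bot}$, such that $\nabla\cdot W=d$ and*
$$
\|W\|_k\lesssim\|(d,h^2,h^3)\|_{k-1}\qquad(k=0,1,2).\tag{10}
$$
*If the triple lies in $E^1$, then also $\partial_1W^\beta+\partial_\beta W^1=h^\beta$ on $\Sigma_0$.*

*Proof.* **The Poisson problem.** For $f\in E^0$, the Poincaré inequality and the Riesz theorem give a unique $\Gamma f\in E^1_{\rm top}$ with
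$$
(\nabla\Gamma f,\nabla\theta)=-(f,\theta)\qquad(\theta\in E^1_{\rm top}).
$$
In particular, $\Delta\Gamma f=f$. We claim that
$$
\|\Gamma f\|_{k+1}\lesssim\|f\|_{k-1}\qquad(k=0,1,2).\tag{11}
$$
For $k=0$, take $\theta=\Gamma f$. For $k=1,2$, note that $\Gamma$ commutes with $\Lambda_n$. By induction and (6),
$$
\|\Lambda_n\Gamma f\|_k\lesssim\|\Lambda_nf\|_{k-2}\lesssim\|f\|_{k-1}.
$$
This controls every derivative needed in (11) except $\partial_1^{k+1}\Gamma f$, which equals $\partial_1^{k-1}(f-\Delta'\Gamma f)$. The claim follows.

The natural boundary condition is $\partial_1\Gamma f=0$ on $\Sigma_b$. If $f\in E^1$, then $\Delta'\Gamma f$ vanishes on $\Sigma_0$ along with $\Gamma f$. Hence
$$
\Gamma f=0,\qquad\partial_1^2\Gamma f=f\qquad\text{on }\Sigma_0 .\tag{12}
$$

**The formula.** Let $y=x_1+b$. Fix a smooth function $\chi(x_1)$ equal to $1$ near $0$ and to $0$ near $-b$. Define
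$$
\begin{aligned}
\Psi&=\Gamma d,\\
\psi^\beta&=\chi\,\Gamma\big(h^\beta-2\partial_\beta\partial_1\Psi\big)-(1-\chi)\,y\,e^{-y\Lambda}\partial_\beta\Psi,\\
W&=\nabla\Psi+\big(-\partial_2\psi^2-\partial_3\psi^3,\ \partial_1\psi^2,\ \partial_1\psi^3\big).
\end{aligned}
$$
Here $ye^{-y\Lambda}\partial_\beta$ acts on each horizontal plane as the Fourier multiplier $m=i\zeta_\beta\,ye^{-y\langle\zeta\rangle}$. Since $|\partial_y^jm|\lesssim\langle\zeta\rangle^j$ for $j\le3$, the Leibniz rule shows that it is bounded on $E^1$, $E^2$ and $E^3$.

Since $\partial_1\Psi\in E^1_{\rm bot}$, estimates (5) and (11) give $\|\partial_\beta\partial_1\Psi\|_{k-1}\lesssim\|d\|_{k-1}$. Applying (11) again yields
$$
\|\Psi\|_{k+1}+\|\psi^\beta\|_{k+1}\lesssim\|(d,h^2,h^3)\|_{k-1}\qquad(k=0,1,2),
$$
which proves (10).

The second summand of $W$ is divergence free, so $\nabla\cdot W=\Delta\Psi=d$. On $\Sigma_b$ we have $\partial_1\Psi=0$, $\psi^\beta=0$ and $\partial_1\psi^\beta=-\partial_\beta\Psi$, so $W=0$ there. For data in $E^1$, (12) gives on $\Sigma_0$
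$$
\partial_1W^\beta+\partial_\beta W^1=2\partial_\beta\partial_1\Psi+\partial_1^2\psi^\beta-\partial_\beta(\partial_2\psi^2+\partial_3\psi^3)=h^\beta .\qquad∎
$$

Write $B\nabla v$ for a triple whose components are linear combinations of the $\partial_iv^j$, with the entries of an array $B$ as coefficients. By (9) and (10), for $v\in E^1_{\rm bot}\cap E^k$,
$$
\|\mathcal R(B\nabla v)\|_k\lesssim\|B\|_1\|v\|_k\qquad(k=0,1,2).\tag{13}
$$
Thus $v\mapsto\mathcal R(B\nabla v)$ loses no derivatives, even in the norm of $E^0$. This is what allows us to differentiate it in time.

**Corollary 3.** *If $B\in Y_T$ and $v\in X_T$, then $\mathcal R(B\nabla v)\in X_T$ and*
$$
\|\mathcal R(B\nabla v)\|_{X_T}\lesssim\|B\|_{Y_T}\|v\|_{X_T}.
$$

*Proof.* The bilinear estimate (13), with $k=1,2$, gives membership and the bound in $C_TE^1_{\rm bot}\cap L^2_TE^2$. Let $\delta_\tau w=(w(\cdot+\tau)-w)/\tau$. Since $\mathcal R$ does not depend on time,
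$$
\delta_\tau\mathcal R(B\nabla v)=\mathcal R\big((\delta_\tau B)\nabla v(\cdot+\tau)\big)+\mathcal R(B\nabla\delta_\tau v).
$$
Apply (10) and (8) to the first term and (13) to the second, at the level $k=0$. At each time,
$$
\|\delta_\tau\mathcal R(B\nabla v)\|_0\lesssim\|\delta_\tau B\|_0\|v\|_{C_TE^1}+\|B\|_{C_TE^1}\|\delta_\tau v\|_0 .
$$
The $L^2(0,T-\tau)$ norm of the right side is at most $\|B\|_{Y_T}\|v\|_{X_T}$, uniformly in $\tau$. The difference quotient characterization of $H^1_TE^0$ finishes the proof. ∎

## 4. The Stokes problem with homogeneous constraints

Let $V=\{u\in E^1_{\rm bot}:\nabla\cdot u=0\}$ and
$$
Pu=\partial_tu-\nu\nabla\cdot\mathbb Du+g\int_0^t\nabla u^1\,d\tau .
$$
The operator $P$ is bounded from $X_T$ to $L^2_TE^0$, uniformly in $T\le1$.

**Lemma 4.** *For $u_0\in V$ and $f\in L^2_TE^0$, there is exactly one pair $(u,p)\in X_T\times L^2_TE^1$ with*
$$
Pu+\nabla p=f,\quad\nabla\cdot u=0\ \text{ in }\Omega,\qquad(\nu\mathbb Du-pI)e_1=0\ \text{ on }\Sigma_0,\qquad u(0)=u_0. \tag{14}
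$$
*It satisfies $\|u\|_{X_T}+\|p\|_{L^2_TE^1}\lesssim\|u_0\|_1+\|f\|_{L^2_TE^0}$.*

We write $u=S(u_0,f)$.

*Proof.* We first take $g=0$.

**Velocity.** Put $a(u,\phi)=\frac\nu2(\mathbb Du,\mathbb D\phi)$. Tile $\Omega$ by cubes of side $b$ and apply Korn's inequality to $\Lambda^\sigma u$ on each. This gives $a(u,u)\simeq\|u\|_1^2$ on $E^1_{\rm bot}$.

Let $H$ be the closure of $V$ in $E^0$, and let $\Pi$ be the orthogonal projection onto $H$. The form $a$ with domain $V$ is closed, symmetric and positive in $H$. By the spectral theorem, we may represent its self-adjoint operator as multiplication by a function $\lambda>0$ on an $L^2$ space. In that representation, solve the scalar equations $u'+\lambda u=\Pi f$ with initial value $u_0$. Multiplication by $u'$ gives
$$
\lambda|u(t)|^2+\int_0^t|u'|^2\le\lambda|u_0|^2+\int_0^t|\Pi f|^2 .
$$
Integrate over the spectral variable, using dominated convergence for continuity in time. We obtain $u\in C_TV\cap H^1_TH$ with
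$$
\|u\|_{C_TE^1}+\|\partial_tu\|_{L^2_TE^0}\lesssim\|u_0\|_1+\|f\|_{L^2_TE^0}.
$$
Moreover, with $G=f-\partial_tu$, for almost every $t$,
$$
a(u,\phi)=(G,\phi)\qquad(\phi\in V).\tag{15}
$$

**Pressure.** Fix such a $t$, and put $\mathcal R_0\theta=\mathcal R(\theta,0,0)$. By (10) and the Riesz theorem, there is $p\in E^0$ with $(p,\theta)=a(u,\mathcal R_0\theta)-(G,\mathcal R_0\theta)$ for all $\theta\in E^0$. If $\phi\in E^1_{\rm bot}$, then $\phi-\mathcal R_0(\nabla\cdot\phi)\in V$. So (15) gives
$$
a(u,\phi)-(p,\nabla\cdot\phi)=(G,\phi)\qquad(\phi\in E^1_{\rm bot}).\tag{16}
$$

**Regularity.** Taking $\phi=\Lambda_n^2u$ in (15) gives $\|\Lambda_nu\|_1^2\lesssim\|G\|_0\|\Lambda_nu\|_1$. Next take $\phi=\Lambda_nw$ in (16), with $w=\mathcal R_0\Lambda_np$. This gives
$$
\|\Lambda_np\|_0^2=a(\Lambda_nu,w)-(G,\Lambda_nw)\lesssim\|G\|_0\|w\|_1\lesssim\|G\|_0\|\Lambda_np\|_0 .
$$
Hence $\|\Lambda u\|_1+\|\Lambda p\|_0\lesssim\|G\|_0$.

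By (16) and $\nabla\cdot u=0$, we have $-\nu\Delta u+\nabla p=G$ in distributions. The remaining derivatives can be read off in turn:
$$
\partial_1^2u^1=-\partial_1(\partial_2u^2+\partial_3u^3),\qquad \partial_1p=G^1+\nu\Delta u^1,\qquad \nu\partial_1^2u^\beta=\partial_\beta p-G^\beta-\nu\Delta'u^\beta .
$$
Thus $\|u\|_2+\|p\|_1\lesssim\|G\|_0$. Taking $L^2$ norms in time proves the estimate. Green's formula in (16) now gives the boundary condition on $\Sigma_0$.

Conversely, every solution satisfies (16). If the data vanish, then $\phi=u$ gives $u=0$, and $\phi=\mathcal R_0p$ gives $p=0$. This proves the lemma for $g=0$. Call the solution operator $S_0$.

**Gravity.** For general $g$, problem (14) is equivalent to $u=S_0(u_0,f)+Uu$, where $Uw=S_0\big(0,-g\int_0^t\nabla w^1\big)$. The case $g=0$, applied on $[0,t]$, gives
$$
\|Uw\|_{X_t}^2\le C\int_0^t\|w\|_{X_\tau}^2\,d\tau\qquad(0<t\le T).
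$$
By iteration, $\|U^n\|^2\le C^n/n!$ on $X_T$. So $I-U$ is invertible, with a bound independent of $T\le1$. The pressure and its estimate come from the case $g=0$. ∎

## 5. Proof of the theorem

### Step 1. The error terms

Since $Y_T$ is an algebra, there is $r>0$, independent of $T$, such that
$$
\mathcal A-I=(I+M)^{-1}-I=\sum_{n\ge1}(-M)^n
$$
converges in $Y_T$ and is Lipschitz in the matrix $M$ on the ball $\|M\|_{Y_T}\le r$. For $M$ in this ball, define linear operators acting on $v\in X_T$ by
$$
\begin{aligned}
d_Mv&=\nabla\cdot v-\nabla_{\mathcal A}\cdot v,\\
h_Mv&=(\mathbb Dv)e_1-(I+M)(\mathbb D_{\mathcal A}v)\mathcal Ae_1,\\
f_Mv&=\partial_tv-\nu\nabla\cdot\mathbb Dv-(I+M)\big(\partial_tv-\nu\nabla_{\mathcal A}\cdot\mathbb D_{\mathcal A}v\big).
\end{aligned}
$$
All three are defined throughout $\Omega$. From them we form a velocity corrector, a pressure corrector and a force:
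$$
\begin{aligned}
L_Mv&=\mathcal R\big(d_Mv,(h_Mv)^2,(h_Mv)^3\big),\\
\pi_Mv&=\nu\big(2\partial_1(L_Mv)^1-(h_Mv)^1\big),\\
F_Mv&=f_Mv-PL_Mv-\nabla\pi_Mv .
\end{aligned}
$$

Let $B,B'$ stand for polynomials without constant term in the entries of $M$ and $\mathcal A-I$. These are Lipschitz maps from the ball to $Y_T$ that vanish at $M=0$. The components of $d_Mv$ and $h_Mv$ are sums of terms $B\,\partial v$, where $\partial$ is a spatial derivative. The components of $f_Mv$ are sums of terms
$$
B\,\partial_tv,\qquad B\,\partial^2v,\qquad\partial(B\,\partial v),\qquad B'\partial(B\,\partial v).
$$
So all these operators vanish at $M=0$, and (8) and Corollary 3 give
$$
\begin{aligned}
\|(L_M-L_{\tilde M})v\|_{X_T}+\|(\pi_M-\pi_{\tilde M})v\|_{L^2_TE^1}&+\|(F_M-F_{\tilde M})v\|_{L^2_TE^0}\\
&\lesssim\|M-\tilde M\|_{Y_T}\|v\|_{X_T}.
\end{aligned}\tag{17}
$$

The operator $L_M$ acts at each time separately. For a time-independent $M_0$ with $\|M_0\|_1\le r$, estimate (13) shows that $L_{M_0}$ is a bounded operator on $E^1_{\rm bot}$ and is Lipschitz in $M_0\in E^1$. Decrease $r$ so that its norm is at most $1/2$. Then $I-L_{M_0}$ is injective.

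### Step 2. The change of unknowns

Let $M_0=\nabla\xi_0$, with $\|M_0\|_1\le r$. For $v\in X_T$, set
$$
\xi=\xi_0+\int_0^tv\,d\tau,\qquad M[v]=\nabla\xi=M_0+\int_0^t\nabla v\,d\tau .
$$
The Cauchy–Schwarz inequality in time gives
$$
\|M[0]\|_{Y_T}=\|M_0\|_1,\qquad\|M[v]-M[w]\|_{Y_T}\le T^{1/2}\|v-w\|_{X_T}.\tag{18}
$$
Estimate (7), applied to $\Lambda v$, gives $\|v\|_{H^s(\Sigma_0)}\lesssim\|v\|_2$. Integrating downward from $\Sigma_0$ gives $\|\xi^1\|_1\lesssim\|\xi^1\|_{H^s(\Sigma_0)}+\|\nabla\xi\|_0$. Therefore
$$
\|\nabla\xi\|_{C_TE^1}+\|\xi^1\|_{C_TH^s(\Sigma_0)}+\|\xi^1\|_{C_TE^1}\lesssim\|\nabla\xi_0\|_1+\|\xi_0^1\|_{H^s(\Sigma_0)}+\|v\|_{X_T}.\tag{19}
$$

Suppose that $M=M[v]$ satisfies $\|M\|_{Y_T}\le r$. For $q\in L^2_TE^1$, define
$$
u=v-L_Mv\in X_T,\qquad p=q-g\xi^1-\pi_Mv\in L^2_TE^1 .\tag{20}
$$
By Lemma 2, $\nabla\cdot L_Mv=d_Mv$ in $\Omega$, and
$$
\nu(\mathbb DL_Mv)e_1=\nu h_Mv+(\pi_Mv)e_1\qquad\text{on }\Sigma_0 .
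$$
Also $(I+M)\nabla_{\mathcal A}q=\nabla q$ and $\nabla\xi^1=\nabla\xi_0^1+\int_0^t\nabla v^1$. Substituting the definitions gives three identities:
$$
\begin{aligned}
\nabla\cdot u&=\nabla_{\mathcal A}\cdot v&&\text{in }\Omega,\\
Pu+\nabla p-F_Mv+g\nabla\xi_0^1&=(I+M)\big(\partial_tv-\nu\nabla_{\mathcal A}\cdot\mathbb D_{\mathcal A}v+\nabla_{\mathcal A}q\big)&&\text{in }\Omega,\\
(\nu\mathbb Du-pI)e_1&=(I+M)\big(\nu\mathbb D_{\mathcal A}v-(q-g\xi^1)I\big)\mathcal Ae_1&&\text{on }\Sigma_0 .
\end{aligned}
$$

Put $u_0=(I-L_{M_0})v_0$. Then $\nabla\cdot u_0=\nabla_{\mathcal A_0}\cdot v_0=0$, so $u_0\in V$. This is all that Lemma 4 requires, which is why no condition on the initial stress appears. Since $u(0)=(I-L_{M_0})v(0)$ and $I-L_{M_0}$ is injective, we have $v(0)=v_0$ if and only if $u(0)=u_0$.

The matrix $I+M$ is invertible at every point of $\overline\Omega$, so $J\ne0$. Hence $(\xi,v,q)$ solves (1) if and only if $(u,p)$ solves (14) with $f=F_Mv-g\nabla\xi_0^1$. Set
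$$
z=S(u_0,-g\nabla\xi_0^1),\qquad K_Mv=L_Mv+S(0,F_Mv),\qquad\Phi(v)=z+K_{M[v]}v .
$$
Lemma 4 now yields the following equivalence.

> **(E)** Let $v\in X_T$ and $\|M[v]\|_{Y_T}\le r$. There is $q\in L^2_TE^1$ such that $(\xi,v,q)$ solves (1) if and only if $v=\Phi(v)$. In that case $q$ is unique, and is determined by (14) and (20).

### Step 3. Existence

By (17) and Lemma 4, there is $C_1\ge1$, independent of $T$, such that
$$
K_0=0,\qquad\|K_M-K_{\tilde M}\|_{X_T\to X_T}\le C_1\|M-\tilde M\|_{Y_T},\qquad\|z\|_{X_T}\le C_1\big(\|v_0\|_1+\|M_0\|_1\big).
$$
Fix $\varepsilon>0$ with $5C_1\varepsilon<r$ and $5C_1^2\varepsilon\le1/4$. Assume (2) and put $\rho=4C_1\varepsilon T^{-1/2}$, so that $\|z\|_{X_T}\le\rho/2$.

Let $v,w$ lie in the closed ball of radius $\rho$ about $0$ in $X_T$. By (18),
$$
\|M[v]\|_{Y_T}\le\varepsilon+T^{1/2}\rho\le5C_1\varepsilon<r .
$$
Thus $\Phi(v)$ is defined and $\|K_{M[v]}\|\le1/4$. It follows that
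$$
\begin{aligned}
\|\Phi(v)\|_{X_T}&\le\|z\|_{X_T}+\tfrac14\|v\|_{X_T}\le\tfrac34\rho,\\
\|\Phi(v)-\Phi(w)\|_{X_T}&\le\big(\tfrac14+C_1T^{1/2}\rho\big)\|v-w\|_{X_T}\le\tfrac12\|v-w\|_{X_T}.
\end{aligned}\tag{21}
$$
So $\Phi$ has a unique fixed point $v$ in the ball, and $\|v\|_{X_T}\le\frac43\|z\|_{X_T}<\rho$.

By (E), this gives a solution of (1). The bound for $z$ controls $v$, and (19) then controls $\xi$. Lemma 4, (17) and (19) control $q=p+g\xi^1+\pi_Mv$. This proves (3) and (4).

### Step 4. Dependence on the data

Use tildes for a second set of data satisfying (2) and for its solution. Put
$$
\delta=\|\nabla\xi_0-\nabla\tilde\xi_0\|_1+\|v_0-\tilde v_0\|_1+\|\xi_0^1-\tilde\xi_0^1\|_{H^s(\Sigma_0)}.
$$
Since $L_{M_0}$ is Lipschitz in $M_0$, Lemma 4 gives
$$
\|u_0-\tilde u_0\|_1+\|z-\tilde z\|_{X_T}\lesssim(1+\|\tilde v_0\|_1)\,\delta\lesssim T^{-1/2}\delta .
$$
By (21),
$$
\|v-\tilde v\|_{X_T}\le2\|\Phi(\tilde v)-\tilde\Phi(\tilde v)\|_{X_T}\le2\|z-\tilde z\|_{X_T}+2C_1\rho\,\delta\lesssim T^{-1/2}\delta .
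$$
The linear estimate (19) now bounds $\xi-\tilde\xi$. For $M=\nabla\xi$ and $\tilde M=\nabla\tilde\xi$, (18) gives $\|M-\tilde M\|_{Y_T}\lesssim\delta$. So (17) yields
$$
\|\pi_Mv-\pi_{\tilde M}\tilde v\|_{L^2_TE^1}+\|F_Mv-F_{\tilde M}\tilde v\|_{L^2_TE^0}\lesssim\|v-\tilde v\|_{X_T}+\rho\,\delta\lesssim T^{-1/2}\delta .
$$
Lemma 4 and (20) give the same bound for $\|q-\tilde q\|_{L^2_TE^1}$.

### Step 5. Uniqueness in the whole class (3)

Let $(\bar\xi,\bar v,\bar q)$ be any solution in the class (3) with the same data as $(\xi,v,q)$. We assume no smallness of this solution. Let $t_*\in[0,T]$ be the largest time such that $\bar v=v$ on $[0,t_*]$, and suppose $t_*<T$.

We have $\nabla\bar\xi=M_0+\int_0^t\nabla\bar v\in Y_T$. The difference $\nabla\bar\xi-\nabla\xi$ vanishes on $[0,t_*]$, so its $Y_{T'}$ norm tends to $0$ as $T'\downarrow t_*$. Hence $\|\nabla\bar\xi\|_{Y_{T'}}<r$ for $T'>t_*$ close to $t_*$.

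For such $T'$, the momentum equation and (8) give $\partial_t\bar v\in L^2_{T'}E^0$, so $\bar v\in X_{T'}$. As before, $\|\bar v-v\|_{X_{T'}}\to0$ as $T'\downarrow t_*$. We may therefore also assume $\|\bar v\|_{X_{T'}}\le\rho$.

By (E), both $v$ and $\bar v$ are fixed points of $\Phi$ on $[0,T']$. The contraction estimate (21) holds there with the same $\rho$, because $T'\le T$. So $\bar v=v$ on $[0,T']$, contradicting the choice of $t_*$.

Thus $\bar v=v$ on $[0,T]$. Then $\bar\xi=\xi$, and $\bar q=q$ by (E). The theorem is proved. ∎
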